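\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\bk}{{\boldsymbol{\kappa}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\Lat}{\mathrm{L}_{\bt}}
\newcommand{\Mat}{\mathrm{M}_{\bt}}
\newcommand{\hTn}{\widehat{\Theta_n}}
\newcommand{\hTm}{\widehat{\Theta_m}}
\newcommand{\hT}{\widehat{\Theta}}
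\newcommand{\bx}{{\boxtimes}}

\title{The Gray tensor product for $n$-quasi-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\le n\le\omega$ we construct a (lax) Gray tensor product of $\Theta_n$-sets. It belongs to a normal lax monoidal structure that is left Quillen in every arity for Ara's model structure and is associative up to homotopy. This extends a theorem of Maehara from $n=2$ to all $n$. We also prove that two natural strengthenings are false: Maehara's defining formula is left Quillen only for $n\le2$, and for $n\ge2$ no biclosed model of the Gray tensor product on $\Theta_n$-sets is associative up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}
Many constructions in higher category theory involve transformations whose naturality squares commute only up to a non-invertible cell. The functor categories containing such transformations are the internal homs of the (\emph{lax}) \emph{Gray tensor product} \cite{Gray}. To work with them in a particular model of $(\infty,n)$-categories, one wants this tensor product to be available as a left Quillen functor. We provide it for Ara's \emph{$n$-quasi-categories} \cite{Ara}, which are the fibrant presheaves on Joyal's category $\Theta_n$, for every $n$ including $n=\omega$.

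The case $n=2$ is due to Maehara \cite{Maehara}. He takes the nerve of the strict Gray tensor product of $a$ objects of $\Theta_2$ and extends it by colimits. He proves that the resulting $a$-ary functors are left Quillen, and that they form a normal lax monoidal structure whose Leibniz comparison maps are trivial cofibrations. Such a structure is a homotopical substitute for a monoidal one, of the kind used for dendroidal sets in \cite{HHM}. Gray tensor products have also been constructed for complicial sets \cite{Verity,ORV}, comical sets \cite{CKM} and scaled simplicial sets \cite{GHL}. At the level of $\infty$-categories the monoidal structure is now known for all $n$ \cite{CampionMaehara,Campion,Loubaton,KN}, and we use Campion's theorem as an input. We know of no point-set counterpart of Maehara's theorem on $\Theta_n$-sets for any $n\ge3$.

Our main result, Theorem \ref{main}, is that counterpart. For each $1\le n\le\omega$ it gives a strictly unital normal lax monoidal structure $(\otimes_a)_{a\ge0}$ on $\Theta_n$-sets such that every $\otimes_a$ is left Quillen, every Leibniz comparison map is a trivial cofibration, and $\otimes_a$ presents the $a$-fold Gray tensor product of $(\infty,n)$-categories.

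One might hope for more in two directions, and we show that neither is possible. Firstly, one might try to keep Maehara's formula, which makes sense for all $n$. It is left Quillen if and only if $n\le2$ (Theorem \ref{naive}): for $n\ge3$ even tensoring with a $2$-simplex fails to preserve monomorphisms. (A failure of the pushout-product property is also known for dendroidal sets \cite{CisinskiMoerdijk}.) Secondly, one might look for some other model that is a monoidal structure in the ordinary sense. For $n\ge2$ there is none (Theorem \ref{no go}). This applies in particular to $n=2$, where only the non-associativity of Maehara's own functor was known.

The formula does retain some homotopical meaning. For every $n$, our tensor product of two representables maps to the nerve of their strict tensor product by a trivial fibration. For three representables this fails when $5\le n<\omega$ (Theorem \ref{representables}). As a by-product, the $(\infty,n)$-localisation of a Gray cube need not be a strict $n$-category; compare the question left open in \cite[\textsection3]{CampionCubes}.

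Our functors are produced by the small object argument, so unlike Maehara's they have no closed formula, and we do not decompose the comparison maps into inner horn extensions. We also do not decide the cases $n\in\{3,4\}$, $a\ge3$ of Theorem \ref{representables}; the main theorem does not depend on them.

Section \ref{background} collects the results that we quote. In Section \ref{formula} we exhibit the failure of Maehara's formula. Section \ref{regular} develops a method for building lax monoidal structures one arity at a time, and Section \ref{monoidal} applies it to prove the main theorem. Associativity up to isomorphism is ruled out in Section \ref{strict}, and tensor products of representables are studied in Section \ref{tensoring}.

\section{Background}\label{background}
Throughout the paper $1\le n\le\omega$.

\subsection{The category $\Theta_n$}
The category $\Theta_n$ is a full subcategory of the category of strict $n$-categories, and its objects correspond to the finite planar rooted trees of height at most $n$ \cite{Berger}. We put $\Theta=\Theta_\omega$. The object $[m;\theta_1,\dots,\theta_m]$ has vertices $0,\dots,m$ and is freely generated by $\hom(j-1,j)=\theta_j$; inside this notation $q$ abbreviates the ordinal $[q]$. We write $D_k$ for the free $k$-cell, $\hTn$ for the category of presheaves of sets, and $N$ for the nerve. Objects are identified with the presheaves they represent.

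Each $\Theta_n$ is a regular skeletal Reedy category \cite{Berger,Ara}, and $\Theta_n\subset\Theta$ is closed under faces and degeneracies. For a class $S$ of maps, let $\cell(S)$ be its closure under pushouts and transfinite composites. The monomorphisms form the class $\cell\{\partial\theta\to\theta\}$, and the monomorphisms that are bijective on vertices form the class
\[
\B=\cell\{\partial\theta\to\theta:\theta\ne[0]\}.
\]
The inclusion $i:\Theta_n\to\Theta$ has a left adjoint $t$. Hence $i_!=t^*$ preserves monomorphisms, and $i^*i_!\cong\id$.

\subsection{Model structures}
Let $\Cat_n$ be the $\infty$-category of $(\infty,n)$-categories, with inductive equivalences when $n=\omega$. For each $m\ge n$ it is a localisation of the $\infty$-category of presheaves of spaces on $\Theta_m$. Write $|X|_n$, or just $|X|$, for the image in $\Cat_n$ of $X\in\hTm$, and call a map an \emph{$n$-equivalence} if $|-|_n$ inverts it.

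The $n$-equivalences and the monomorphisms are the weak equivalences and the cofibrations of a model structure on $\hTm$ presenting $\Cat_n$. It is the Cisinski model structure \cite{Cisinski} generated by the spine inclusions, the maps $D_k\to\Sigma^kJ$ for $1\le k<m$, and the maps $D_k\to D_{k+1}$ for $n\le k<m$. Here $J$ is the nerve of the free isomorphism and $\Sigma$ is suspension. For $m=n<\omega$ this is the main theorem of \cite{Ara}. The comparison with presheaves of spaces is carried out in \cite[\textsection\textsection2--4]{Ara} for any regular skeletal Reedy category, so it covers the other values of $m$ too. Unless stated otherwise we take $m=n$, and the fibrant objects are then called \emph{$n$-quasi-categories}. We need three consequences.

\begin{itemize}
\item[(M1)] If $\hT$ is given the $n$-equivalences, then $i_!\dashv i^*$ is a Quillen equivalence, and $|i_!X|\simeq|X|$.
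\item[(M2)] There is a set $\J\subset\B$ of trivial cofibrations such that an object of $\hTm$ is fibrant if and only if it has the right lifting property with respect to $\J$.
\item[(M3)] Let $G$ be a \emph{gaunt} $n$-category, that is, a strict one whose invertible cells are identities. Then $\Hom(X,NG)$ is the mapping space from $|X|$ to $|NG|$. In particular $NG$ has the unique right lifting property with respect to trivial cofibrations.
\end{itemize}
For (M2), take the generating anodyne extensions listed in \cite[\textsection2]{Ara}. All of them are bijective on vertices except the two split monomorphisms $[0]\to J$, which may be omitted. Statement (M3) holds because $NG$ is already a local presheaf of discrete spaces.

\subsection{Strict and weak Gray tensor products}
We write $\boxtimes$ for the Gray tensor product of strict $\omega$-categories, and $\bx\bt=\theta_1\boxtimes\dots\boxtimes\theta_a$ for a tuple $\bt\in\Theta^a$. The reflection $\tau_n$ onto strict $n$-categories is a monoidal localisation, and $\tau_n(-\boxtimes-)$ is the Gray tensor product of strict $n$-categories \cite[Appendix A]{AM}.

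We use Steiner's description of $K=\bx\bt$ \cite{Steiner,SteinerSimple}. A node of a tree with $m$ children has $m+1$ \emph{sectors}, numbered $0,\dots,m$ from left to right. The chain complex $\ZZ[\theta]$ is free on the sectors of $\theta$, graded by height. Any sector of the $j$-th child of a node $s$ has as its boundary the $j$-th sector of $s$ minus the $(j-1)$-th. The augmentation is $1$ on the sectors of the root. Put $\ZZ[K]=\ZZ[\theta_1]\otimes\dots\otimes\ZZ[\theta_a]$; this augmented complex is acyclic. A chain is \emph{positive} if its coefficients are non-negative.

A $k$-cell of $K$ is a table of positive chains $x_j^\pm$ of degree $j\le k$ such that $\partial x_j^\pm=x_{j-1}^+-x_{j-1}^-$, the chains $x_0^\pm$ have augmentation $1$, and $x_k^-=x_k^+$. The last chain is the \emph{top chain}. Every non-identity $k$-cell is a composite, along $(k-1)$-cells, of $k$-cells whose top chains are basis elements. A positive cycle of positive degree is zero, so $\tau_nK$ is gaunt.

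\begin{theorem}[Campion]\label{Campion}
There is a biclosed monoidal structure $\circledast$ on $\Cat_n$ such that $K\mapsto|NK|_n$ is strong monoidal on the full subcategory spanned by the strict $\omega$-categories $\bx\bt$.
\end{theorem}
This is \cite[Theorem A]{Campion}. It is stated there for the cubes $\square^k=[1]^{\boxtimes k}$, and every $\bx\bt$ is a retract of a cube \cite[\textsection3]{CampionCubes}.

\subsection{Leibniz construction}
By an \emph{$a$-ary functor} between our presheaf categories we mean one that preserves colimits in each of its $a$ variables. It is determined by its restriction to representables, and it has a right adjoint in each variable. For a map $\alpha:F\to G$ of such functors, $\hat\alpha(f_1,\dots,f_a)$ denotes the Leibniz (pushout-product) construction applied to $\alpha,f_1,\dots,f_a$. We put $\hat F=\hat\alpha$ for $\alpha:\varnothing\to F$. Recall from \cite{RV} or \cite[\textsection2.5]{Maehara} that
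\begin{equation}\label{cells}
\hat\alpha\bigl(\cell(S_1),\dots,\cell(S_a)\bigr)\subset\cell\bigl(\hat\alpha(S_1,\dots,S_a)\bigr).
\end{equation}
The functor $F$ is \emph{left Quillen} if $\hat F(f_1,\dots,f_a)$ is a cofibration whenever all the $f_i$ are, and is trivial if moreover some $f_i$ is.

Write $\Lat$ and $\Mat$ for the Reedy latching and matching objects at $\bt$. The value of $\hat\alpha$ at the boundary inclusions of $\theta_1,\dots,\theta_a$ is the relative latching map
\[
\Lat G\amalg_{\Lat F}F(\bt)\to G(\bt).
\]
We call $\alpha$ a \emph{cofibration} if all these maps are monomorphisms, and we call $F$ \emph{cofibrant} if $\varnothing\to F$ is a cofibration.

\begin{lemma}\label{Leibniz}
Let $F$ and $G$ be cofibrant $a$-ary functors.
\begin{itemize}
\item[(i)] The canonical map $\colim_{\theta_i\to X_i}|F(\bt)|\to|F(\bX)|$ is an equivalence for every tuple $\bX$.
\item[(ii)] If $\alpha:F\to G$ is a weak equivalence on representables, then it is a weak equivalence everywhere. If it is also a cofibration, then $\hat\alpha$ sends tuples of monomorphisms to trivial cofibrations.
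\item[(iii)] If $F$ preserves weak equivalences in each variable, then it is left Quillen.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{cells}, $\hat F$ preserves monomorphisms. So in each variable both sides of (i) send coproducts, pushouts along monomorphisms and sequential unions to colimits. They agree on representables, and (i) follows by skeletal induction. This gives the first half of (ii). For the second half, $\alpha$ is a trivial Reedy cofibration, so its relative latching maps are trivial cofibrations and \eqref{cells} applies. For (iii), the domain of $\hat F(f_1,\dots,f_a)$ is the homotopy colimit of a punctured cube, and a cube whose edges in one direction are weak equivalences is homotopy cocartesian.
\end{proof}

\section{Maehara's formula}\label{formula}
We first name the kind of structure that we are looking for, and then show that the obvious candidate is unsuitable.

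\subsection{Tensor systems}
A normal lax monoidal structure consists of functors $P_a$ of $a$ variables, with $P_1=\id$, together with \emph{comparison maps}
\[
\mu:P_a(P_{b_1},\dots,P_{b_a})\to P_{b_1+\dots+b_a}\qquad(a,b_1,\dots,b_a\ge0)
\]
satisfying associativity and unit axioms \cite[\textsection7.1]{Maehara}.

\begin{definition}
A \emph{tensor system} on $\hTm$ is a normal lax monoidal structure such that:
\begin{itemize}
\item each $P_a$ preserves colimits in each variable, and $P_0=[0]$;
\item the comparison maps $P_a(\dots,[0],\dots)\to P_{a-1}(\dots)$ are invertible; and
\item the resulting projections $P_a(\bX)\to X_i$ identify the vertices of $P_a(\bX)$ with the tuples of vertices of the $X_i$.
\end{itemize}
A \emph{morphism} of tensor systems is a family of natural transformations that commutes with the comparison maps and is the identity in arities $0$ and $1$.
\end{definition}

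Maehara's formula
\[
P^n_a(\bt)=N\tau_n(\bx\bt)\qquad(\bt\in\Theta_n^a)
\]
defines a tensor system $P^n$ on $\hTn$. Its comparison maps substitute cells $\zeta_u\to\tau_n(\bx\bt^u)$ into a cell $\kappa\to\tau_n(\zeta_1\boxtimes\dots\boxtimes\zeta_a)$, exactly as in \cite[\textsection7.1]{Maehara}.

\subsection{$P^n_2$ does not preserve monomorphisms}
\begin{theorem}\label{naive}
For $a\ge2$, the functor $P^n_a$ is left Quillen if and only if $n\le2$. If $3\le n\le\omega$, then $P^n_2(-,[2])$ does not preserve monomorphisms.
\end{theorem}
\begin{proof}
The functor $P^1_a$ is the cartesian product of simplicial sets, and the case $n=2$ is \cite[Theorem 8.1]{Maehara}. Since extra variables may be filled with $[0]$, it remains to prove the last sentence. Let $n\ge3$ and $F=P_2^n(-,[2])$. The strict tensor products below are $3$-dimensional, so $\tau_n$ does not change them.

Let $\theta=[3;1,0,1]$, with endpoints $o,o'$. Its generating $1$-cells are $f_0,f_1$ in the first segment, $h$ in the second and $g_0,g_1$ in the third. Its generating $2$-cells are $\alpha:f_0\to f_1$ and $\beta:g_0\to g_1$. Put $p_{ij}=f_i+h+g_j$. Let $[2]$ have vertices $y_0,y_1,y_2$ and edges $r_1,r_2$, and put $r=r_1+r_2$. The Leibniz rule shows that the following table is a $3$-cell $x$ of $\theta\boxtimes[2]$:
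\begin{align*}
x_3&=\alpha\otimes r,\\
x_2^-&=p_{00}\otimes r_2+\beta\otimes y_1+p_{01}\otimes r_1+\alpha\otimes y_0,\\
x_2^+&=\alpha\otimes y_2+p_{10}\otimes r_2+\beta\otimes y_1+p_{11}\otimes r_1,\\
x_1^-&=o\otimes r+p_{00}\otimes y_2,\qquad x_1^+=p_{11}\otimes y_0+o'\otimes r,\\
x_0^-&=o\otimes y_0,\qquad x_0^+=o'\otimes y_2.
\end{align*}
Let $X_1,X_2\subset\theta$ be the two faces $[2;1,1]\to\theta$ omitting the vertex $1$ and the vertex $2$ respectively. The same table without $h$ is a $3$-cell of $[2;1,1]\boxtimes[2]$, and both faces send it to $x$. So $x$ comes both from $F(X_1)$ and from $F(X_2)$.

Suppose that $F(X_1\cup X_2)\to F(\theta)$ is a monomorphism. Its domain is the pushout of $F(X_1)$ and $F(X_2)$ under $F(X_1\cap X_2)$, so $x$ comes from $F(X_1\cap X_2)$. Now $X_1\cap X_2$ is the nerve of the full subcategory on $o$ and $o'$, whose non-trivial hom is the poset $[1]\times[1]$. It is therefore the union of the two faces $[1;2]\to\theta$ given by the maximal chains
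\[
p_{00}<p_{10}<p_{11}\qquad\text{and}\qquad p_{00}<p_{01}<p_{11}.
\]
Thus $x$ comes from $[1;2]\boxtimes[2]$ along one of these faces. The coefficient $p_{01}$ of $r_1$ in $x_2^-$ is then a sum of members of that chain, and counting occurrences of $h$ shows that it is a single member. The same holds for the coefficient $p_{10}$ of $r_2$ in $x_2^+$. But neither chain contains both $p_{01}$ and $p_{10}$.
\end{proof}

\section{Regular tensor systems}\label{regular}
In this section we isolate a condition on a tensor system that makes all its Leibniz maps monomorphisms, and we show that this condition can be forced. The method is induction over the faces of the associahedra, as in the classical theory of homotopy associativity \cite{Stasheff,BV}, combined with Reedy induction. Some care is needed to keep the unit strict.

\subsection{Bracketings}
Let $\T_a$ be the face poset of the associahedron. Its elements are the partial bracketings of a word of length $a$, or equivalently the planar trees with $a$ leaves whose inner vertices have at least two inputs. The greatest element $\top$ is the empty bracketing.

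A tensor system $P$ on $\hTm$ gives a nested tensor product $P_T$ for each $T\in\T_a$, with $P_\top=P_a$, and the comparison maps make $T\mapsto P_T$ a functor. Up to the unit isomorphisms, every comparison map has the form $P_T\to P_\top$. For a down-closed set $D\subset\T_a$ put $P_D=\colim_{T\in D}P_T$. We write
\[
\lambda_a:P_{<\top}\to P_a
\]
for the canonical map, and $\ell_{T,\bt}$ for the relative latching map of $P_{<T}\to P_T$ at $\bt$. The domain of $\ell_{\top,\bt}$ is denoted by
\[
\Lambda P(\bt)=\Lat P_a\amalg_{\Lat P_{<\top}}P_{<\top}(\bt).
\]

\begin{definition}
A tuple $\bt$ is \emph{reduced} if none of its entries is $[0]$. A tensor system is \emph{regular} if $\ell_{\top,\bt}:\Lambda P(\bt)\to P_a(\bt)$ is a monomorphism for all $a\ge2$ and all reduced $\bt$.
\end{definition}

If $\bt$ is reduced, then each $\partial\theta_i\to\theta_i$ is bijective on vertices, and hence so is each latching map $\Lat P_T\to P_T(\bt)$. It follows that the vertices of $\Lambda P(\bt)$ are precisely the tuples of vertices of the $\theta_i$. So regularity says that $\ell_{\top,\bt}\in\B$.

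\begin{lemma}\label{latching}
If $P$ is regular in arities less than $a$, then $\ell_{T,\bt}\in\B$ for all $T\ne\top$ in $\T_a$ and all reduced $\bt$.
\end{lemma}
\begin{proof}
For $2\le b<a$, regularity and \eqref{cells} give $\hat\lambda_b(\B,\dots,\B)\subset\B$. Suppose that the root of $T$ has $b$ inputs, carrying subtrees $T_1,\dots,T_b$, and split $\bt$ accordingly into tuples $\bt^1,\dots,\bt^b$. The elements below $T$ form the poset $\T_b\times\prod_u\{S\le T_u\}$. Since the functors involved preserve colimits in each variable, we obtain
\[
\ell_{T,\bt}=\hat\lambda_b\bigl(\ell_{T_1,\bt^1},\dots,\ell_{T_b,\bt^b}\bigr).
\]
Here a subtree consisting of a single leaf contributes a boundary inclusion $\partial\theta_i\to\theta_i$, which lies in $\B$. The lemma follows by induction on the size of $T$.
\end{proof}

\begin{proposition}\label{cofibrant}
If $P$ is regular, then each $P_T$ is cofibrant and each comparison map is a cofibration.
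\end{proposition}
\begin{proof}
Let $\bt$ be reduced and let $D\subset D'$ be down-closed. Adjoining the elements of $D'\setminus D$ one at a time exhibits the relative latching map of $P_D\to P_{D'}$ at $\bt$ as a composite of pushouts of maps $\ell_{T,\bt}$. It is therefore a monomorphism. This applies to $\varnothing\to P_T$ and to $P_T\to P_\top$.

Now let $\theta_i=[0]$. Since $\partial[0]=\varnothing$, the relative latching maps of $\varnothing\to P_T$ and $P_T\to P_\top$ at $\bt$ are identified with those obtained by deleting the $i$-th entry of $\bt$ and the $i$-th leaf of $T$. We conclude by induction on $a$, the cases $a\le1$ being clear.
\end{proof}

At a given tuple, this proof uses regularity only at that tuple and in lower arities. We may therefore apply it to partially constructed systems.

\subsection{Building tensor systems}
\begin{lemma}\label{extension}
Let $a\ge2$, and suppose that a tensor system $P$ has been defined in arities less than $a$. To extend it to arity $a$, it suffices to choose for each reduced $\bt$, by induction on the degree, a factorisation
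\[
\Lambda P(\bt)\to P_a(\bt)\to\Mat P_a
\]
of the canonical map whose first factor is bijective on vertices. A morphism $Q\to R$ is extended by choosing maps $Q_a(\bt)\to R_a(\bt)$ compatible with these factorisations.
\end{lemma}
\begin{proof}
The functor $P_{<\top}$ involves only lower arities. The comparison maps into $P_a$ with all $b_u\ge1$, subject to the axioms among them, amount to a cocone $\lambda_a:P_{<\top}\to P_a$.

The remaining data and axioms say that deleting an entry $[0]$ identifies $P_a$ with $P_{a-1}$, that these identifications commute with one another, and that they identify $P_T\to P_a$ with $P_{T'}\to P_{a-1}$, where $T'$ is $T$ with the corresponding leaf deleted. Thus they prescribe $P_a$ and $\lambda_a$ on the non-reduced tuples.

A functor under $P_{<\top}$ on the Reedy category $\Theta_m^a$ is built by choosing a factorisation as displayed at every tuple in turn \cite{RV}. If $\theta_i=[0]$, then all faces and degeneracies of $\bt$ have $i$-th entry $[0]$. So the prescribed value, with its latching and matching maps from arity $a-1$, is such a factorisation. It is independent of the choice of $i$ by the axioms in lower arities. At a reduced tuple the only constraint is the one on vertices. The same argument applies to morphisms.
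\end{proof}

\begin{proposition}\label{resolution}
For every tensor system $R$ there is a morphism $Q\to R$ such that $Q$ is regular and each $Q_a(\bt)\to R_a(\bt)$ is a trivial fibration.
\end{proposition}
\begin{proof}
We use Lemma \ref{extension}. At a reduced tuple $\bt$, the canonical map
\[
\Lambda Q(\bt)\to R_a(\bt)\times_{\Mat R_a}\Mat Q_a
\]
is bijective on vertices. Factorise it by the small object argument for the maps $\partial\zeta\to\zeta$ with $\zeta\ne[0]$, and let $Q_a(\bt)$ be the middle object. The first factor lies in $\B$, so $Q$ is regular at $\bt$. The second factor is also bijective on vertices, so it lifts against $\varnothing\to[0]$ as well and is a trivial fibration.

At a non-reduced tuple the relative matching map is one from a lower arity, and in arities $0$ and $1$ it is an identity. Thus $Q_a\to R_a$ is a trivial Reedy fibration, and in particular a trivial fibration at each $\bt$.
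\end{proof}

\subsection{Localising tensor systems}
In this subsection $n$ is finite and $\hT$ is given the $n$-equivalences.

\begin{proposition}\label{localisation}
Let $Q$ be a regular tensor system on $\hT$ whose functors preserve $n$-equivalences in each variable. Then there is a morphism $Q\to R$ such that $R$ is regular, each $Q_a(\bX)\to R_a(\bX)$ is an $n$-equivalence, and $R_a(\bt)$ is fibrant for all $\bt\in\Theta_n^a$.
\end{proposition}
\begin{proof}
Again we use Lemma \ref{extension}. At a reduced tuple $\bt$, form the pushout
\[
Z=Q_a(\bt)\amalg_{\Lambda Q(\bt)}\Lambda R(\bt).
\]
Factorise its canonical map to $\Mat R_a$ as a map $Z\to R_a(\bt)$ in $\cell(\J)$ followed by a map with the right lifting property with respect to $\J$. Both $\Lambda R(\bt)\to Z$ and $Z\to R_a(\bt)$ lie in $\B$, so $R$ is regular at $\bt$.

By induction, $Q_b\to R_b$ is an $n$-equivalence everywhere for $b<a$. Since the $Q_b$ preserve $n$-equivalences, so is $Q_T\to R_T$ for every $T\ne\top$. Also $Q_a(\bk)\to R_a(\bk)$ is an $n$-equivalence for every proper face $\bk$ of $\bt$. Lemma \ref{invariance} below now shows that $\Lambda Q(\bt)\to\Lambda R(\bt)$ is an $n$-equivalence. Since $\Lambda Q(\bt)\to Q_a(\bt)$ is a cofibration, it follows that $Q_a(\bt)\to Z\to R_a(\bt)$ are $n$-equivalences. Once arity $a$ is complete, Proposition \ref{cofibrant} and Lemma \ref{Leibniz}(ii) extend this from representables to all tuples.

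Finally, the matching map of $R_a$ at any $\bt\in\Theta_n^a$ lifts against $\J$. For reduced tuples with $a\ge2$ this holds by construction, and non-reduced tuples reduce to lower arities. For $a\le1$, both the source and the target are limits of nerves of gaunt $n$-categories, so it follows from (M3). Since $\Theta_n^a$ is closed under degeneracies, the usual Reedy argument shows that $R_a(\bt)$ lifts against $\J$. By (M2) it is fibrant.
\end{proof}

\begin{lemma}\label{invariance}
Let $\bt$ be reduced of length $a$. Suppose that a morphism $Q\to R$ has been defined, and that $Q$ and $R$ are regular, in lower arities and at all proper faces of $\bt$. If $Q_T(\bk)\to R_T(\bk)$ is an $n$-equivalence for all faces $\bk$ of $\bt$ and all $T$ with $(T,\bk)\ne(\top,\bt)$, then so is $\Lambda Q(\bt)\to\Lambda R(\bt)$.
\end{lemma}
\begin{proof}
Let $P$ stand for $Q$ or $R$. For $T\in\T_a$ and a down-closed set $D$ of elements $S\le T$ with $S\ne\top$, put
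\[
P[T,D]=\Lat P_T\amalg_{\Lat P_D}P_D(\bt).
\]
Thus $\Lambda P(\bt)=P[\top,{<}\top]$. We show that $Q[T,D]\to R[T,D]$ is an $n$-equivalence for all $T$, by induction on the size of $D$.

If $D=\varnothing$, then $P[T,D]=\Lat P_T$ is the colimit of $P_T$ over the proper faces of $\bt$. This diagram is Reedy cofibrant by Proposition \ref{cofibrant}, so the colimit is homotopy invariant. Otherwise choose a maximal element $S\in D$. Then $P[T,D]$ is the pushout of
\[
P[T,D\setminus\{S\}]\longleftarrow P[S,{<}S]\xrightarrow{\ \ell_{S,\bt}\ }P_S(\bt).
\]
The right-hand map is a monomorphism by Lemma \ref{latching}. The inductive hypothesis applies to the first two objects, and the gluing lemma completes the proof.
\end{proof}

\section{Monoidal structure up to homotopy}\label{monoidal}
The goal of this section is our main theorem.

\begin{theorem}\label{main}
For every $1\le n\le\omega$ there is a tensor system $(\otimes_a)_{a\ge0}$ on $\hTn$ with the following properties.
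\begin{itemize}
\item[(i)] The functor $\otimes_a$ is left Quillen for every $a\ge1$.
\item[(ii)] For every comparison map $\mu$ and all monomorphisms $f_1,\dots,f_b$, the Leibniz comparison map $\hat\mu(f_1,\dots,f_b)$ is a trivial cofibration. In particular, so is every component of $\mu$.
\item[(iii)] There are natural equivalences $|{\otimes_a}(X_1,\dots,X_a)|\simeq|X_1|\circledast\dots\circledast|X_a|$.
\item[(iv)] For $\bt\in\Theta_n^a$, the object $\otimes_a(\bt)$ is an $n$-quasi-category, and there is a natural map $\pi:\otimes_a(\bt)\to N\tau_n(\bx\bt)$ that presents the canonical map $|N(\bx\bt)|_n\to|N\tau_n(\bx\bt)|_n$.
\end{itemize}
\end{theorem}
\begin{proof}
Lemmas \ref{omega} and \ref{finite} below give a regular tensor system that satisfies (iii) and (iv) and whose comparison maps are weak equivalences. By (iii), its functors preserve weak equivalences in each variable. Statements (i) and (ii) then follow from Proposition \ref{cofibrant} and Lemma \ref{Leibniz}.
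\end{proof}

\subsection{The case $n=\omega$}
Apply Proposition \ref{resolution} to $P^\omega$ to obtain a morphism $Q\to P^\omega$ with $Q$ regular. Its components $Q_a(\bt)\to N(\bx\bt)$ are trivial fibrations onto fibrant objects, which gives (iv) for $n=\omega$.

\begin{lemma}\label{omega}
For every $n\le\omega$ there are natural equivalences
\[
|Q_a(\bX)|_n\simeq|X_1|_n\circledast\dots\circledast|X_a|_n,
\]
and the comparison maps of $Q$ are $n$-equivalences.
\end{lemma}
\begin{proof}
By Theorem \ref{Campion} we have natural equivalences
\[
|Q_a(\bt)|\simeq|N(\bx\bt)|\simeq|\theta_1|\circledast\dots\circledast|\theta_a|.
\]
Take the colimit over all $\theta_i\to X_i$. The left side becomes $|Q_a(\bX)|$ by Lemma \ref{Leibniz}(i), and the right side becomes $|X_1|\circledast\dots\circledast|X_a|$ because $\circledast$ is biclosed. This proves the first claim. In particular $Q_a$ preserves $n$-equivalences.

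Let $\bt$ be the concatenation of tuples $\bt^1,\dots,\bt^a$ of lengths $b_1,\dots,b_a$ with sum $b$, and put $K_u=\bx\bt^u$. Consider the canonical map
\[
\chi:Q_a(NK_1,\dots,NK_a)\to P_a^\omega(NK_1,\dots,NK_a)\to N(K_1\boxtimes\dots\boxtimes K_a).
\]
By Lemma \ref{Leibniz}(i), $|\chi|$ is the map
\[
\colim_{\zeta_u\to K_u}|N(\zeta_1\boxtimes\dots\boxtimes\zeta_a)|\to|N(K_1\boxtimes\dots\boxtimes K_a)|.
\]
Theorem \ref{Campion} identifies both sides with $|NK_1|\circledast\dots\circledast|NK_a|$, so $\chi$ is an $n$-equivalence. Hence so is the composite
\[
Q_a\bigl(Q_{b_1}(\bt^1),\dots,Q_{b_a}(\bt^a)\bigr)\to Q_a(NK_1,\dots,NK_a)\xrightarrow{\ \chi\ }N(\bx\bt).
\]
Since $Q\to P^\omega$ is a morphism of tensor systems, this composite equals $\mu$ followed by the trivial fibration $Q_b(\bt)\to N(\bx\bt)$. So $\mu$ is an $n$-equivalence on representables, and therefore everywhere by Lemma \ref{Leibniz}(ii).
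\end{proof}

\subsection{The case $n<\omega$}
Here we cannot simply resolve $P^n$, because its values on representables may have the wrong homotopy type (Theorem \ref{representables}). Instead, apply Proposition \ref{localisation} to the system $Q$ above to obtain $Q\to R$. By Lemma \ref{omega}, the functors $R_a$ preserve $n$-equivalences and the comparison maps of $R$ are $n$-equivalences. The functors
\[
R'_a(X_1,\dots,X_a)=i^*R_a(i_!X_1,\dots,i_!X_a)
\]
form a tensor system on $\hTn$, whose comparison maps are obtained from those of $R$ and the counit $i_!i^*\to\id$. Apply Proposition \ref{resolution} to obtain a regular system $\otimes$ with a morphism to $R'$.

\begin{lemma}\label{finite}
The system $\otimes$ satisfies (iii) and (iv) of Theorem \ref{main}, and its comparison maps are weak equivalences.
\end{lemma}
\begin{proof}
Consider the natural map
\[
\gamma:i_!{\otimes_a}(\bX)\to i_!i^*R_a(i_!\bX)\to R_a(i_!\bX).
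\]
Let $\bX=\bt$ be a tuple of representables. The first map is then an $n$-equivalence by construction. So is the second, by (M1), because $R_a(\bt)$ is fibrant. The source and target of $\gamma$ are cofibrant functors, so $\gamma$ is always an $n$-equivalence. Together with Lemma \ref{omega} this proves (iii).

By the definition of $R'$, the composite
\[
i_!{\otimes_a}(\otimes_{b_1},\dots,\otimes_{b_a})\xrightarrow{\gamma}R_a(i_!\otimes_{b_1},\dots,i_!\otimes_{b_a})\xrightarrow{R_a(\gamma,\dots,\gamma)}R_a(R_{b_1}i_!,\dots,R_{b_a}i_!)\xrightarrow{\mu}R_bi_!
\]
equals $\gamma\circ i_!\mu$. All three displayed maps are $n$-equivalences, so the comparison map $\mu$ of $\otimes$ is one too.

Finally, $\otimes_a(\bt)$ admits a trivial fibration to the fibrant object $i^*R_a(\bt)$. By (M3), the map $Q_a(\bt)\to N(\bx\bt)\to N\tau_n(\bx\bt)$ extends uniquely, and hence naturally, along $Q_a(\bt)\to R_a(\bt)$. Applying $i^*$ to this extension and restricting to $\otimes_a(\bt)$ gives $\pi$.
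\end{proof}

\subsection{The closed structure}
As in \cite[\textsection8.2]{Maehara}, the theorem has a consequence for internal homs.

\begin{corollary}
Fixing all but one variable of $\otimes_a$ gives a functor with a right Quillen right adjoint. For any comparison map $\mu$ and any one of its variables, the induced transformation between the right adjoints is a trivial fibration at every $n$-quasi-category.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{main}(i). A lifting problem between a monomorphism $f$ and the component at $A$ of the induced transformation transposes to the problem of extending a map into $A$ along $\hat\mu$, evaluated at $f$ and at maps $\varnothing\to X_j$. That map is a trivial cofibration by Theorem \ref{main}(ii).
\end{proof}

\section{No monoidal structure up to isomorphism}\label{strict}
We now show that the passage to lax monoidal structures cannot be avoided. The obstruction is the cell that Maehara uses to distinguish the two bracketings of his own functor \cite[\textsection7]{Maehara}; the new point is that every model must contain it on one side and omit it on the other. Put $I=[1]$.

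\begin{theorem}\label{no go}
Let $2\le n\le\omega$. Let $\odot$ be a binary functor on $\hTn$ that preserves colimits in each variable and admits a natural equivalence $|X\odot Y|\simeq|X|\circledast|Y|$. Then
\[
(I\odot I)\odot I\not\cong I\odot(I\odot I).
\]
In particular, no monoidal model structure on Ara's model category presents the Gray tensor product.
\end{theorem}
\begin{proof}
By Theorem \ref{Campion} and (M3), an equivalence $|X|\simeq|N(\bx\bt)|$ determines a map $X\to N\tau_n(\bx\bt)$ that is universal among maps from $X$ to nerves of gaunt $n$-categories. With $G=\tau_n\square^3$ we obtain such maps
\[
q:I\odot I\to N\square^2,\qquad q_l:(I\odot I)\odot I\to NG,\qquad q_r:I\odot(I\odot I)\to NG.
\]
Homotopic maps into $NG$ are equal. So, for any cell $c:\zeta\to I\odot I$, naturality shows that $q_r\circ(I\odot c)$ is the composite of the universal map $I\odot\zeta\to N\tau_n(I\boxtimes\zeta)$ with the map induced by $I\boxtimes qc$. The analogous statement holds for $q_l$.

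The underlying category of $G$ is free on the edges of the cube. We name a path by the sequence of directions in which it moves. For $i<j$ there is a $2$-cell from each path $ji$ to the parallel path $ij$, and none in the other direction. Hence an automorphism of $G$ cannot permute the directions, and it fixes all $1$-cells. An isomorphism as in the statement would induce an automorphism of $G$ by universality. It therefore suffices to show that there is a $2$-cell $312\Rightarrow123$ in the image of $q_l$ but none in the image of $q_r$.

Some $c:D_2\to I\odot I$ is sent by $q$ to the non-identity $2$-cell of $\square^2$. Otherwise $q$ would factor through the nerve of the underlying category of $\square^2$, contrary to universality. Let $e:I\to I\odot I$ be the target of $c$, which lies over the path $12$. Then $q_l\circ(e\odot I)\circ c$ is the image of $qc$ under $qe\boxtimes I$, which is a $2$-cell $312\Rightarrow123$.

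Since $I\odot-$ preserves colimits, every cell of $I\odot(I\odot I)$ comes from $I\odot\zeta$ for some $c':\zeta\to I\odot I$. Suppose that $q_r$ sends such a cell to a $2$-cell $312\Rightarrow123$. Then $I\boxtimes\zeta$ has parallel $1$-cells $w,w'$ lying over $312$ and $123$. The path $w$ moves in direction $1$ at a vertex $z$ of $\zeta$, and $qc'(z)$ is the middle vertex of the path $32$. In an object of $\Theta$, parallel $1$-cells pass through the same vertices. So the projection of $w'$ to $\zeta$ also passes through $z$. Its image in $\square^2$ is then $32$ rather than $23$, a contradiction.
\end{proof}

\section{Tensoring representables}\label{tensoring}
In this section we compare our tensor product of representables with Maehara's formula.

\begin{theorem}\label{representables}
The map $\pi:\otimes_a(\bt)\to N\tau_n(\bx\bt)$ is a trivial fibration if $a\le2$, if $n\le2$, or if $n=\omega$. If $a\ge3$ and $5\le n<\omega$, then there is $\bt\in\Theta_n^a$ for which it is not a weak equivalence.
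\end{theorem}
\begin{proof}
By (M3), any map from a fibrant object to $N\tau_n(\bx\bt)$ is a fibration. So the question is whether $\pi$ is a weak equivalence. This is clear for $n=\omega$ and for $a\le1$.

Let $n$ be finite. For a strict $\omega$-category $H$, write $BH=|NH|_0$ for its classifying space. The localisation onto $\Cat_k$ is obtained by localising each hom onto $\Cat_{k-1}$ and then completing, and completion is fully faithful and essentially surjective \cite{GH}. Thus, for $K=\bx\bt$, the space of $n$-cells of $|NK|_n$ between parallel $(n-1)$-cells $u,v$ is $BK(u,v)$. The corresponding set for $\tau_nK$ is $\pi_0BK(u,v)$. Hence $\pi$ is a weak equivalence if and only if every component of every $BK(u,v)$ is contractible. The case $a=2$ and the negative statement now follow from Propositions \ref{two} and \ref{three} below, after padding with copies of $[0]$.

For $n\le2$, the functors $P^n_a$ are cofibrant and their comparison maps are weak equivalences \cite{Maehara}. By the case $a=2$ and Lemma \ref{Leibniz}(ii), $P_2^n$ presents $\circledast$. So $|NK|_n\simeq|P_a^n(\bt)|$ is gaunt, and each $BK(u,v)$ is discrete.
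\end{proof}

Each $K$ is a retract of a cube. So for $5\le n<\omega$, the space of $n$-cells between two parallel $(n-1)$-cells of $|N\square^k|_n$ need not be discrete, as claimed in the introduction.

\subsection{Cells as families of paths}
Fix $K=\bx\bt$. A \emph{block} is a tuple $b=(b_1,\dots,b_a)$ where $b_i$ is a node of $\theta_i$, and its degree is the sum of the heights $|b_i|$. The basis elements of $\ZZ[K]$ belonging to $b$ are the tuples of sectors of $b_1,\dots,b_a$. We regard them as the points of a rectangular grid $G(b)$. An edge in direction $i$ \emph{crosses} a child of $b_i$. We orient it from left to right if
\[
\epsilon_i(b)=(-1)^{|b_1|+\dots+|b_{i-1}|}
\]
is $1$, and from right to left otherwise.

If $e$ is a block and $e_i$ is not a root, let $d_ie$ be the block obtained by replacing $e_i$ with its parent. A basis element $\sigma$ of $e$ determines an edge of $G(d_ie)$, namely the edge that crosses $e_i$ and has the same other coordinates as $\sigma$. We call these edges the \emph{steps} of $\sigma$. By the Leibniz rule, $\partial\sigma$ is the sum of their targets minus the sum of their sources. In what follows we denote a cell and its top chain by the same letter.

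\begin{lemma}\label{paths}
Let $u,v$ be parallel $(k-1)$-cells of $K$. Their top chains occupy the same blocks, and have exactly one basis element $u(b)$, $v(b)$ in each occupied block $b$. A positive $k$-chain satisfies $\partial x=v-u$ if and only if its steps in $G(b)$ form a directed path from $u(b)$ to $v(b)$ for each occupied $b$, and it has no other steps.
\end{lemma}
\begin{proof}
The first claim is clear for $k=1$. Granting it for $k$, the equation $\partial x=v-u$ says that the steps of $x$ in $G(b)$ form a non-negative integral flow with boundary $v(b)-u(b)$ or $0$. Since $G(b)$ has no directed cycles, the second claim follows. A directed path crosses each child at most once, and its endpoints determine which children it crosses. This gives the first claim for $k+1$.
\end{proof}

\subsection{Two factors}
\begin{proposition}\label{two}
Let $K=\theta_1\boxtimes\theta_2$. For all parallel cells $u,v$ of $K$, the space $BK(u,v)$ is empty or contractible.
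\end{proposition}
\begin{proof}
Let $u,v$ be parallel $(k-1)$-cells. By acyclicity there is a chain, not necessarily positive, with boundary $v-u$. For a block $e$ of degree $k$, let $m(e)$ be the sum of its coefficients in $e$. For either $i$ such that $e_i$ is not a root, $m(e)$ is the signed number of times that one crosses $e_i$ in going from $u(d_ie)$ to $v(d_ie)$; it is $0$ if $d_ie$ is unoccupied. In particular the two values of $i$ give the same number.

Suppose that all $m(e)\ge0$. Then each occupied grid $G(b)$ contains directed paths from $u(b)$ to $v(b)$. We claim that any choice of such paths comes from a $k$-cell $u\to v$. For each $e$ with $m(e)=1$, choose a point of $G(e)$ as follows. Its second coordinate is read off from the step crossing $e_1$ in $G(d_1e)$, and is arbitrary if $e_1$ is the root. Its first coordinate is read off from the step crossing $e_2$ in $G(d_2e)$, and is arbitrary if $e_2$ is the root. The sum of these points has the chosen steps, so the claim follows from Lemma \ref{paths}.

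We prove the proposition by descending induction on $k$. If $k$ exceeds the dimension of $K$, then $K(u,v)$ is empty or terminal. In general, suppose that $K(u,v)$ is non-empty, so that all $m(e)\ge0$. Let $z:u\to v$ be the cell whose paths take all their steps in direction $2$ first, and whose arbitrary coordinates are all $0$.

Let $y:u\to v$ be any $k$-cell. Direction $1$ is always oriented from left to right. So for each occupied $e$ the first coordinate of $z(e)$ is at most that of $y(e)$. If $e_1$ is the root, then direction $2$ is also oriented from left to right, and the second coordinate of $z(e)$ is $0$. Now let $f$ be a block of degree $k+1$ and compute the number $m(f)$ for the pair $z,y$, using $G(d_1f)$ if $f_1$ is not the root and $G(d_2f)$ otherwise. In both cases $m(f)\ge0$. By the previous paragraph $K(z,y)$ is non-empty, and so $BK(z,y)$ is contractible by the inductive hypothesis. Thus $z$ is an initial object of the $(\infty,1)$-category $|NK(u,v)|_1$, and $BK(u,v)$ is contractible.
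\end{proof}

\subsection{Three factors}
Let $K=\theta_1\boxtimes\theta_2\boxtimes\theta_3$. Let $t_k^-$ and $t_k^+$ be the sums, over all blocks $b$ of degree $k$, of the initial and the terminal points of $G(b)$ respectively. By the Leibniz rule $\partial t_k^\pm=t_{k-1}^+-t_{k-1}^-$, so $t_{n-1}^\pm$ define parallel $(n-1)$-cells. The next lemma describes the cells between them by conditions like those defining the higher Bruhat orders \cite{MS}. The cycles of inequalities in the example that follows are of the kind behind Ziegler's counterexample for those orders \cite{Ziegler}.

\begin{lemma}\label{Bruhat}
The $n$-cells $t_{n-1}^-\to t_{n-1}^+$ correspond to the functions $\xi$ from the blocks of degree $n+1$ to $\{0,1\}$ satisfying the following conditions.
\begin{itemize}
\item[(a)] Suppose that $f$ and $f'$ differ only in that $f_i$ is a sibling to the left of $f'_i$. Then $\xi(f)\ge\xi(f')$ if $\epsilon_i(f)=1$, and $\xi(f)\le\xi(f')$ otherwise.
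\item[(b)] If $g$ is a block of degree $n+2$ containing no root, then $\xi(d_2g)$ lies between $\xi(d_1g)$ and $\xi(d_3g)$.
\end{itemize}
There is an $(n+1)$-cell $\xi\to\xi'$ whose top chain is a basis element if and only if $\xi'$ is obtained from $\xi$ by changing a single value from $0$ to $1$.
\end{lemma}
\begin{proof}
By Lemma \ref{paths}, such an $n$-cell $x$ occupies every block of degree $n$. Put $\xi(f)=1$ if the point $x(d_if)$ lies beyond the child $f_i$ in the orientation of $G(d_if)$, where $f_i$ is not a root, and put $\xi(f)=0$ otherwise. Suppose that neither $f_i$ nor $f_j$ is a root, with $i<j$, and put $b=d_id_jf$. Then $\epsilon_i(b)=\epsilon_i(f)$ and $\epsilon_j(b)=-\epsilon_j(f)$. So the conditions for $i$ and for $j$ both say that the path in $G(b)$ crosses $f_i$ before $f_j$. Hence $\xi$ is well defined. It clearly satisfies (a), and (b) is the transitivity of the order in which the path in $G(d_1d_2d_3g)$ crosses $g_1$, $g_2$ and $g_3$.

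Conversely, a function satisfying (a) determines a point $x(e)$ for each block $e$ of degree $n$. Given a block $b$ of degree $n-1$, order the children of a single $b_i$ by the orientation of $G(b)$, and order children of different nodes by $\xi$ as above. This relation is transitive: use (a) when two of three children belong to the same node, and (b) when all three belong to different nodes. So it describes a directed path, whose steps are those of $x$. Lemma \ref{paths} shows that $x$ is a cell.

A basis element of $f$ moves each $x(d_if)$ across $f_i$ and changes nothing else. This proves the ``only if'' part of the last claim. Conversely, let $\xi$ and $\xi'$ differ only at $f$. Then $x'-x$ is the boundary of one edge crossing $f_i$ in each $G(d_if)$. These edges are the steps of a single basis element provided that, for each child $c$ of each $f_j$, the points $x(d_if)$ with $i\ne j$ lie on the same side of $c$. This needs checking only when there are two such points. Let $g$ be $f$ with $f_j$ replaced by $c$. Condition (b) for $g$ holds with both values of $\xi(d_jg)$. If $j\ne2$, the other two values $\xi(d_ig)$ are therefore equal, and so are the two signs $\epsilon_j(d_ig)$. If $j=2$, both the values and the signs differ. In either case the two points lie on the same side of $c$.
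\end{proof}

\begin{proposition}\label{three}
Let $5\le n<\omega$ and
\[
K=[2;D_2,D_2]\boxtimes[3;1,1,1]\boxtimes D_{n-2}.
\]
There are parallel $(n-1)$-cells $u,v$ such that a component of $BK(u,v)$ is not simply connected.
\end{proposition}
\begin{proof}
The first tree has two branches $k=1,2$ of height $3$, and the second has three branches $j=1,2,3$ of height $2$. A block is specified by its three heights together with the branches of its non-root nodes. We name the values of $\xi$ on the blocks of degree $n+1$ as follows:
\[
\begin{array}{lll}
X_{kj}:(1,2,n-2),& C_{kj}:(2,1,n-2),& B_{kj}:(2,2,n-3),\\
Y_k:(3,0,n-2),& A_{kj}:(3,1,n-3),& Z_{kj}:(3,2,n-4).
\end{array}
\]
Condition (a) of Lemma \ref{Bruhat} reads
\[
X_{1j}\ge X_{2j},\qquad C_{k1}\ge C_{k2}\ge C_{k3},\qquad A_{k1}\le A_{k2}\le A_{k3}.
\]
Condition (b) says that in each of the triples
\[
(X_{kj},C_{kj},B_{kj}),\qquad(C_{kj},Y_k,A_{kj}),\qquad(B_{kj},A_{kj},Z_{kj})
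\]
the middle entry lies between the other two. We impose the further conditions
\begin{equation}\label{frozen}
X_{k1}=0,\qquad X_{k3}=1,\qquad Z_{kj}=\begin{cases}1&\text{if $k+j$ is even,}\\0&\text{if $k+j$ is odd.}\end{cases}
\end{equation}

\emph{The cells $u$ and $v$.} The conditions \eqref{frozen} say exactly that the cell $x$ contains eight prescribed basis elements. Two of them lie in the blocks $(0,2,n-2)$ with $j=1,3$, and six lie in the blocks $(3,2,n-5)$. Let $x^-$ be the sum of those corresponding to $X=0$ or $Z=1$, and let $x^+$ be the sum of the others. By the description of the paths in Lemma \ref{Bruhat}, every step of $x^-$ is the first step of its path, and every step of $x^+$ is the last. No two of the eight elements have a step in the same grid. Hence the chains
\[
u=t_{n-1}^-+\partial x^-,\qquad v=t_{n-1}^+-\partial x^+
\]
are positive, and they define parallel $(n-1)$-cells. Adding $x^-+x^+$ identifies the objects of $K(u,v)$ with the functions $\xi$ satisfying (a), (b) and \eqref{frozen}. Each arrow of $K(u,v)$ is a composite of arrows that raise a single value.

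\emph{A map to a circle.} If $X_{12}=1$, then the conditions give
\[
B_{11}\le A_{11}\le A_{12}\le B_{12}\le C_{12}\le C_{11}\le B_{11}.
\]
If $X_{12}=0$, then also $X_{22}=0$, and they give
\[
B_{22}\le A_{22}\le A_{23}\le B_{23}\le C_{23}\le C_{22}\le B_{22}.
\]
In either case the six variables displayed are equal, so none of them can change by itself. Let $S$ be the poset with elements $L_0,L_1,R_0,R_1$ and relations $L_p<R_q$ for all $p,q$; its classifying space is a circle. Send $\xi$ to $L_{B_{22}}$ if $X_{12}=0$, and to $R_{B_{12}}$ if $X_{12}=1$. We have just shown that this assignment is monotone along arrows, so it defines a functor $K(u,v)\to S$.

\emph{A loop.} For $p,q,r\in\{0,1\}$, let $\langle p,q;r\rangle$ be the object in which $X_{12}=X_{22}=r$, all of $A_{1j},B_{1j},C_{1j},Y_1$ equal $p$, and all of $A_{2j},B_{2j},C_{2j},Y_2$ equal $q$. The conditions hold at every stage of each of the following three sequences of moves.
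\begin{itemize}
\item Raising $X_{12}$ and then $X_{22}$ gives an arrow $\langle p,q;0\rangle\to\langle p,q;1\rangle$.
\item Raising $B_{12},A_{13},A_{12},A_{11},B_{11},Y_1,C_{11},C_{12},C_{13},B_{13}$ in this order gives an arrow $\langle0,q;0\rangle\to\langle1,q;0\rangle$.
\item Raising $B_{21},C_{21},C_{22},C_{23},Y_2,B_{23},A_{23},A_{22},A_{21},B_{22}$ in this order gives an arrow $\langle p,0;1\rangle\to\langle p,1;1\rangle$.
\end{itemize}
These arrows form a closed zigzag through
\[
\langle0,0;0\rangle,\ \langle1,0;0\rangle,\ \langle1,0;1\rangle,\ \langle1,1;1\rangle,\ \langle1,1;0\rangle,\ \langle0,1;0\rangle,\ \langle0,1;1\rangle,\ \langle0,0;1\rangle.
\]
Its image in $S$ is $L_0\to R_1\leftarrow L_1\to R_0\leftarrow L_0$, which generates the fundamental group of the circle.
\end{proof}

\begin{thebibliography}{CKM20}

\bibitem[AM20]{AM} D.~Ara and G.~Maltsiniotis, \emph{Joint et tranches pour les $\infty$-cat\'egories strictes}, M\'em. Soc. Math. Fr. 165 (2020).

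\bibitem[Ara14]{Ara} D.~Ara, \emph{Higher quasi-categories vs higher Rezk spaces}, J. K-Theory 14 (2014), 701--749.

\bibitem[Ber07]{Berger} C.~Berger, \emph{Iterated wreath product of the simplex category and iterated loop spaces}, Adv. Math. 213 (2007), 230--270.

\bibitem[BV73]{BV} J.~M.~Boardman and R.~M.~Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. 347, Springer, 1973.

\bibitem[Cam22]{CampionCubes} T.~Campion, \emph{Cubes are dense in $(\infty,\infty)$-categories}, arXiv:2209.09376.

\bibitem[Cam23]{Campion} T.~Campion, \emph{The Gray tensor product of $(\infty,n)$-categories}, arXiv:2311.00205.

\bibitem[Cis06]{Cisinski} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).

\bibitem[CKM20]{CKM} T.~Campion, K.~Kapulkin and Y.~Maehara, \emph{A cubical model for $(\infty,n)$-categories}, arXiv:2005.07603.

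\bibitem[CM14]{CisinskiMoerdijk} D.-C.~Cisinski and I.~Moerdijk, \emph{Note on the tensor product of dendroidal sets}, arXiv:1403.6507.

\bibitem[CM23]{CampionMaehara} T.~Campion and Y.~Maehara, \emph{A model-independent Gray tensor product for $(\infty,2)$-categories}, arXiv:2304.05965.

\bibitem[GH15]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

\bibitem[GHL21]{GHL} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Gray tensor products and lax functors of $(\infty,2)$-categories}, Adv. Math. 391 (2021).

\bibitem[Gra74]{Gray} J.~W.~Gray, \emph{Formal category theory: adjointness for 2-categories}, Lecture Notes in Math. 391, Springer, 1974.

\bibitem[HHM16]{HHM} G.~Heuts, V.~Hinich and I.~Moerdijk, \emph{On the equivalence between Lurie's model and the dendroidal model for infinity-operads}, Adv. Math. 302 (2016), 869--1043.

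\bibitem[KN26]{KN} S.~Keidar and L.~Neuhauser, \emph{The Gray product of $(\infty,n)$-categories via lax grids}, arXiv:2606.27574.

\bibitem[Lou24]{Loubaton} F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, arXiv:2406.05425.

\bibitem[Mae21]{Maehara} Y.~Maehara, \emph{The Gray tensor product for 2-quasi-categories}, Adv. Math. 377 (2021); arXiv:2003.11757.

\bibitem[MS89]{MS} Yu.~I.~Manin and V.~V.~Schechtman, \emph{Arrangements of hyperplanes, higher braid groups and higher Bruhat orders}, Adv. Stud. Pure Math. 17 (1989), 289--308.

\bibitem[ORV23]{ORV} V.~Ozornova, M.~Rovelli and D.~Verity, \emph{Gray tensor product and saturated $N$-complicial sets}, Higher Structures 7 (2023), 1--21.

\bibitem[RV14]{RV} E.~Riehl and D.~Verity, \emph{The theory and practice of Reedy categories}, Theory Appl. Categ. 29 (2014), 256--301.

\bibitem[Sta63]{Stasheff} J.~D.~Stasheff, \emph{Homotopy associativity of $H$-spaces. I}, Trans. Amer. Math. Soc. 108 (1963), 275--292.

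\bibitem[Ste04]{Steiner} R.~Steiner, \emph{Omega-categories and chain complexes}, Homology Homotopy Appl. 6 (2004), 175--200.

\bibitem[Ste07]{SteinerSimple} R.~Steiner, \emph{Simple omega-categories and chain complexes}, Homology Homotopy Appl. 9 (2007), 451--465.

\bibitem[Ver08]{Verity} D.~Verity, \emph{Weak complicial sets. I. Basic homotopy theory}, Adv. Math. 219 (2008), 1081--1149.

\bibitem[Zie93]{Ziegler} G.~M.~Ziegler, \emph{Higher Bruhat orders and cyclic hyperplane arrangements}, Topology 32 (1993), 259--279.

\end{thebibliography}

\end{document}
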